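# The Graham–Pollak Theorem: Lower Bounds on Combinatorial Proofs

Claude

*Autonomous unpublished manuscript*

## Abstract

The Graham–Pollak theorem states that the edges of $K_N$ cannot be partitioned into $N-2$ complete bipartite graphs. Its known proofs use linear algebra, or apply the pigeonhole principle to exponentially many objects. It is a long-standing question whether a combinatorial proof of polynomial size exists. We answer it negatively in the standard formal models of pigeonhole, parity and Cauchy–Schwarz arguments.

**Unconditional lower bounds:** The theorem requires proofs of size $2^{N^{\Omega(1)}}$ in bounded-depth Frege with pigeonhole axioms, in bounded-depth Frege with counting axioms of any fixed modulus, and in Sum-of-Squares.

**Exact counting:** Bounded-depth Frege with the theorem as an axiom polynomially simulates Frege on 3-CNFs. Thus the theorem has no short $\mathsf{TC}^0$-Frege proofs unless $\mathsf{TC}^0$-Frege simulates Frege on 3-CNFs.

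**Total search:** Finding a defect in a purported partition is hard for $\mathsf{PLS}$, for $\mathsf{PPP}$, and for $\mathsf{PPA}_q$ for every $q$.

All three results come from one construction, which turns a sparse instance of a rank principle over the integers into a biclique partition.

## 1 Introduction

Some combinatorial theorems are known only through linear algebra. Proof complexity lets us ask whether this is necessary: fix a type of argument, and bound the size of proofs of that type from below.

**The Graham–Pollak theorem.** A *biclique* $(A,B)$ is a pair of disjoint, possibly empty, vertex sets. It covers the edges between $A$ and $B$. Graham and Pollak [GP72] proved that partitioning the edges of $K_N$ takes at least $N-1$ bicliques. Tverberg's proof [Tve82] writes a partition as an identity
$$\sum_{u<v}x_ux_v=\sum_k\Big(\sum_{u\in A_k}x_u\Big)\Big(\sum_{v\in B_k}x_v\Big).$$
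With at most $N-2$ bicliques, some nonzero real vector has sum zero on every $A_k$ and on $[N]$. The identity then gives $\sum_v x_v^2=0$, a contradiction.

**The question of a combinatorial proof.** The lack of a combinatorial proof has often been remarked on, for example in [AZ]. Vishwanathan [Vis13] replaced the linear algebra by a pigeonhole argument on exponentially many vertex labellings. He posed the problem of finding an *effective* combinatorial proof, that is, one of polynomial size. Earlier, Bonet, Buss and Pitassi [BBP95] had proposed the theorem as a candidate hard tautology for Frege systems.

**Models of combinatorial proof.** We consider four established models.

- *Bounded-depth Frege with axioms* defines auxiliary sets and maps by first-order formulas. It applies induction and the pigeonhole principle, or a modular counting principle, to them.
- *Sum-of-Squares* (SoS) captures double counting and the Cauchy–Schwarz inequality.
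- *$\mathsf{TC}^0$-Frege* also allows exact counting inside definitions.
- The search classes $\mathsf{PPP}$, $\mathsf{PPA}$ and $\mathsf{PLS}$ capture proofs by an efficiently computable injection, involution or potential function.

*What is known.* Matrix identities imply the pigeonhole principle [SU04], and this reduction gives polynomial calculus lower bounds for the rank principle [GGPS23]. It cannot give lower bounds in systems where the pigeonhole principle is easy. Kunisky and Yu [KY26] determined the SoS degree of the rank principle over unrestricted real variables. They also showed that the Boolean system $XY^T=I$ has a refutation of degree 8, so Boolean rank statements can be easy for SoS. We know of no earlier lower bound for the Graham–Pollak theorem in a system that proves the pigeonhole principle.

Several extremal theorems give $\mathsf{PPP}$-complete search problems [BFHRS23], and [PPY23] asks for the classification of others. Search problems that are hard for all of $\mathsf{PLS}$, $\mathsf{PPP}$ and $\mathsf{PPA}$ are known from logic, where the task is to find an error in a proof [BB17, GP18].

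## 2 Our Results

Let $\mathrm{GP}_N$ denote the false statement that $N-2$ bicliques partition $K_N$. Precise definitions are in Section 4.

### 2.1 Unconditional Lower Bounds

**Theorem 2.1** (Pigeonhole and parity proofs; see Section 8.1). *For all $d$ and $p\ge2$ there is $\epsilon>0$ such that, for large $N$, every depth-$d$ Frege refutation of $\mathrm{GP}_N$ from pigeonhole axioms has size at least $2^{N^\epsilon}$. The same holds for refutations from counting axioms modulo $p$.*

**Theorem 2.2** (Sum-of-Squares; see Section 8.2). *Every SoS refutation of $\mathrm{GP}_N$ has size $2^{N^{\Omega(1)}}$, and hence degree $N^{\Omega(1)}$.*

### 2.2 Proofs by Exact Counting

No superpolynomial lower bound is known for $\mathsf{TC}^0$-Frege. Here we show that the Graham–Pollak theorem is at least as hard as every 3-CNF that Frege refutes efficiently.

**Theorem 2.3** (Simulation of Frege; see Section 8.1). *Let $F$ be a 3-CNF with a Frege refutation of size $S$. Then a substitution instance of $\mathrm{GP}_N$, for some $N\le S^{O(1)}$, has a derivation from $F$ of constant depth and size $S^{O(1)}$. The substituted formulas are DNFs of constant width.*

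Consequently, if $\mathrm{GP}_N$ has polynomial-size $\mathsf{TC}^0$-Frege refutations of some fixed depth, then $\mathsf{TC}^0$-Frege of some fixed depth polynomially simulates Frege on 3-CNFs.

### 2.3 The Search Problem

**Theorem 2.4** (Total search; see Section 7). *The search problem $\mathrm{GP}$ is hard for $\mathsf{PLS}$, $\mathsf{PPP}$ and $\mathsf{PPA}_q$ for every $q\ge2$, under relativising many-one reductions.*

Known oracle separations [BCEIP98, BM04, GKSZ20] then show that $\mathrm{GP}$ has no black-box reduction to $\mathsf{PLS}$, to $\mathsf{PPP}$, or to $\mathsf{PPA}_p$ for any prime $p$.

**Techniques.** The proofs pass through a rank principle that we call *Inertia*: a positive diagonal quadratic form in $m$ variables is not a sum of fewer than $m$ products of linear forms.

Section 5 turns a purported counterexample to Inertia into a purported biclique partition. The difficulty is that integer terms cancel and bicliques do not. We replace each variable by a tree and join cancelling terms by disjoint routes in the product of two trees.

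Section 6 shows that Inertia can simulate adaptive queries to a long reversible computation, such as a prefix sum. The rank deficiency comes from factoring a triangular system through fewer equations. This follows the idea of Malcolmson's criterion for identities between entries of inverse matrices [Mal82], with layer-by-layer relations as in Raz and Shpilka [RS05]. The remaining reductions are then binary searches. For Frege we combine the game of Pudlák and Buss [PB95] with Barrington's theorem [Bar89].

## 3 Conclusions and Open Problems

"Combinatorial proof" is an informal notion, and our negative answer is unconditional only for the models in Theorems 2.1 and 2.2 and for black-box reductions. For proofs that use exact counting inside definitions, it rests on the unproved assumption that $\mathsf{TC}^0$-Frege is weaker than Frege on 3-CNFs. We prove no lower bound for Frege itself, so the candidate of [BBP95] remains open.

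**Future directions.**

- Our reductions use the exact bound $N-1$. Is it also hard to prove that $N/2$ bicliques are needed?
- Is the search problem $\mathrm{GP}$ complete for a natural class?
- We have not optimised the exponents. What is the SoS degree of $\mathrm{GP}_N$?

## 4 Preliminaries

We write $[\![\cdot]\!]$ for the indicator of a condition, and $\alpha(u)$ for the coefficient of the variable $u$ in a linear form $\alpha$.

### 4.1 Search Problems and Reductions

An instance of a search problem is a list of entries. A *reduction* has oracle access to an instance $I$. It computes any requested entry of a new instance $I'$, and it decodes any solution of $I'$ to a solution of $I$.

- It is *efficient* if these computations take time polylogarithmic in the size of $I$.
- It is *shallow* if $I'$ has polynomial size and each computation reads $O(1)$ entries of $I$.

Both kinds compose. An efficient reduction gives a relativising polynomial-time reduction between the versions in which entries are computed by circuits.

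**Definition 4.1** (The search problem $\mathrm{GP}$). For $v\in[N]$ and $k\in[N-2]$, an entry says whether $v$ lies in $A_k$, in $B_k$, or in neither. For each edge $uv$, an entry gives a pointer $p(u,v)\in[N-2]$. A solution is an edge not covered by biclique $p(u,v)$, or an edge together with another biclique that covers it.

The following problems are complete for $\mathsf{PPP}$, $\mathsf{PLS}$ and $\mathsf{PPA}_q$ respectively, with $\mathsf{PPA}_2=\mathsf{PPA}$ [BCEIP98, BM04, GKSZ20].

- $\mathrm{Pigeon}$: given $h:[m]\to[m-1]$, find a collision.
- $\mathrm{Iter}$: given $s:[n]\to[n]$, call $v$ *active* if $s(v)>v$. Output $1$ if it is inactive, or find an active $v$ with $s(v)$ inactive.
- $\mathrm{Count}_q$: given $q\nmid n$ and a $q$-element set $E(v)\ni v$ for every $v\in[n]$, find $v$ and $u\in E(v)$ with $E(u)\ne E(v)$.

**Definition 4.2** (The search problem $\mathrm{Inertia}$). An instance consists of linear forms $\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n$ in variables $x_1,\dots,x_m$, where $m>n$.

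The $\alpha_k$ have coefficients in $\{0,\pm1\}$, and each variable occurs in at most $c=O(1)$ of them. One entry per variable lists these occurrences. The coefficients of the $\beta_k$ are entries, and are integers of absolute value at most $B$. The size is $m+B$.

Put $Q=\sum_k\alpha_k\beta_k$. A solution is a monomial $x_ix_j$, $i\neq j$, with nonzero coefficient in $Q$, or a square $x_i^2$ with coefficient at most $0$.

A solution exists because the $\alpha_k$ have a nonzero common zero. Each coefficient of $Q$ is determined by $O(1)$ entries.

### 4.2 Proof Systems

The formula $\mathrm{GP}_N$ has variables $a_{v,k},b_{v,k}$. Let $c_k(u,v)=a_{u,k}b_{v,k}+a_{v,k}b_{u,k}$. The constraints are
$$a_{v,k}b_{v,k}=0,\qquad \sum_k c_k(u,v)=1\quad(u\ne v).$$
In Frege systems, the second constraint says that some $c_k(u,v)$ holds and no two do.

The formula $\mathrm{Count}_q(n)$ has a variable $x_e$ for each $q$-subset $e$ of $[n]$. It says that every point lies in a chosen set and that distinct intersecting sets are not both chosen. Pigeonhole and counting *axioms* are substitution instances of the corresponding tautologies.

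An SoS refutation is an identity $-1=\sum_ip_i^2+\sum_jq_jf_j$ over $\mathbb R$. The $f_j$ are the constraints, the Boolean axioms, and the axioms $x+\bar x-1$ for twin variables. Its size is the number of distinct monomials in the $p_i$ and $q_j$.

### 4.3 Known Lower Bounds

**Fact 4.3** ([BP96], [BIKPRS97]). *For fixed $d$, depth-$d$ Frege refutations of $\mathrm{Count}_2(n)$ from pigeonhole axioms have size $2^{n^{\Omega(1)}}$. So do those of $\mathrm{Count}_q(n)$ from counting axioms modulo $p$, when $q$ is a prime not dividing $p$.*

**Fact 4.4** ([Gri01]). *For odd $n$, SoS requires degree $\Omega(n)$ to refute the equations $x_e^2=x_e$, $\sum_{e\ni v}x_e=1$ and $x_ex_{e'}=0$ for distinct intersecting edges $e,e'$ of $K_n$.*

A *matching decision tree* queries partners of points, and its branches are partial matchings. An *$r$-disjunction* is a set of partial matchings with at most $r$ edges each, called terms. A tree *represents* it if every branch either contains a term or is incompatible with every term. The matching switching lemma and a union bound give the following.

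**Fact 4.5** ([BP96], [Bea94]). *For all $r$ and $\delta>0$ there is $\epsilon>0$ with the following property for large odd $n$. Given at most $2^{n^\epsilon}$ $r$-disjunctions, some partial matching leaves $n'\ge n^\epsilon$ points unmatched and restricts each of them to a disjunction represented by a tree of depth at most $\delta n'$.*

## 5 From Quadratic Forms to Biclique Partitions

### 5.1 A Normal Form

Call an Inertia instance *normal* if $m\ge n+2$ and, for each $i$, exactly one index $k=k(i)$ has $\alpha_k(x_i)\beta_k(x_i)\ne0$, with this product equal to $1$.

**Lemma 5.1.** *Inertia has an efficient and shallow reduction to normal instances.*

*Proof.* Let $\mu_i\le cB$ be the coefficient of $x_i^2$, and let $\ell=\max(\mu_i-1,0)$. For each $i$ add variables $z_1,\dots,z_{cB}$ and one product for each.

- For $t\le\ell$, add $(z_t-z_{t+1})\cdot t(z_t+z_{t+1})$, reading $z_{\ell+1}$ as $x_i$.
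- For $t>\ell$, add $z_t\cdot z_t$.

This adds $\sum_tz_t^2-\ell x_i^2$ to $Q$. Every positive diagonal coefficient becomes $1$, and the solutions are unchanged.

For the resulting instance put $M_{ij}=\sum_k\alpha_k(x_i)\beta_k(x_j)$, and take new variables $x'_i$. Replace each $\beta_k$ by $2\beta_k$ evaluated at $x'$. For each $i$ add the product
$$(x_i-x_i')\cdot\Big(x_i-x_i'-2\sum_{j\ne i}M_{ij}x_j'\Big).$$
The quadratic form becomes
$$\sum_i(x_i^2+x_i'^2)+2\sum_i(M_{ii}-1)x_ix_i'+2\sum_{i<j}(M_{ij}+M_{ji})x_i'x_j'.$$
Each square arises from exactly one product, with coefficient $1$. Each solution gives a solution of the previous instance.

Both steps preserve $m-n$ and constant sparsity. Finally, take two disjoint copies. ∎

### 5.2 The Construction

**Theorem 5.2.** *Inertia has an efficient and shallow reduction to $\mathrm{GP}$.*

*Proof.* Take a normal instance and put $w=2nB+2$.

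**Gadgets.** Replace each $x_i$ by a gadget of $w^2$ variables $x_{t,s}$, for $t,s\in[w]$. A superscript $i$ names the gadget when needed. Let $\nu(t)=t+1$ for $t<w$, let $\nu(w)=w-1$, and write
$$h_t=x_{t,\nu(t)},\qquad d_t=x_{t,t},\qquad H=\sum_th_t.$$
Arrange the variables in a tree: $h_1,\dots,h_w$ form a path, and every other $x_{t,s}$ is a leaf attached to $h_t$. The $w^2-1$ *ties* of the gadget are the forms $h_t-h_{t+1}$ and $h_t-x$, where $x$ is a leaf at $h_t$.

For each residue $j\not\equiv\pm1\pmod w$, the variables $x_{t,t+j}$ are leaves, one at each $h_t$. Call their sum a *port*. The $2nB$ ports have disjoint variables. Name them $R_{k,r}$ and $S_{k,r}$, for $(k,r)\in[n]\times[B]$, so that $R^i_{k(i),1}=\sum_td_t$.

**Tiles.** An *equation* is a tie or one of the $n$ forms $\hat\alpha_k=\sum_i\alpha_k(x_i)H^i$. A *tile* is a product $\varepsilon\alpha v$, where $\varepsilon=\pm1$, $\alpha$ is an equation and $v$ is a gadget variable. Its *terms* are the signed monomials $\varepsilon\alpha(u)\,uv$ with $\alpha(u)\ne0$.

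The complete graph has vertices $u^+,u^-$ for every gadget variable $u$, so $N=2mw^2$. Once the tiles are chosen, each equation $\alpha$ gives the biclique
$$A=\{u^{\alpha(u)}:\alpha(u)\neq0\},\qquad B=\{v^{-\varepsilon}:\varepsilon\alpha v\text{ is a tile}\}.$$
Thus each term covers one edge. A positive term covers an edge with opposite superscripts, and a negative term covers an edge with equal superscripts. We choose three kinds of tiles.

*Main tiles.* For all $k,j$, all $r\le|\beta_k(x_j)|$ and every variable $v$ of $R^j_{k,r}$, take the tile $\operatorname{sign}(\beta_k(x_j))\,\hat\alpha_k v$. The terms of these tiles form *blocks* $\pm H^iR^j_{k,r}$.

By normality, the only block inside a gadget is $+H\sum_sd_s$. The signs of the blocks between gadgets $i\ne j$ sum to the coefficient of $x_ix_j$ in $Q$. Call $\{i,j\}$ *bad* if this coefficient is nonzero.

*Routes inside a gadget.* View a monomial as two tokens. Moving one token along a tree edge from $p$ to $p'$, while the other rests on $v$, contributes the tile $(p-p')v$. A *route* is a sequence of moves. It produces a positive term at its first monomial, a negative term at its last, and one term of each sign at every monomial in between.

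For every $(t,s)$ take the following route from $x=x_{t,s}$ squared to $h_td_s$:
$$\begin{aligned}
s=t:&\quad d_t^2\to h_td_t,\\
s=\nu(t):&\quad h_t^2\to h_th_s\to h_td_s,\\
\text{otherwise}:&\quad x^2\to xh_t\to\dots\to xh_s\to xd_s\to h_td_s.
\end{aligned}$$
The final monomials are exactly those of the block $H\sum_sd_s$, each reached once. In the third case, every earlier monomial contains the leaf $x$, which no other route visits. So these routes are disjoint, except that two of them pass through $h_{w-1}h_w$.

*Routes between gadgets.* Fix $i\ne j$ and order the blocks between these gadgets. Pair the $\ell$-th positive block with the $\ell$-th negative block whenever both exist.

A *block move* replaces a factor $H$ by a port of the same gadget, or conversely. It acts on all $w^2$ monomials at once, moving a token between $h_t$ and the port's leaf at $h_t$. Join each pair of blocks, from negative to positive, as follows.

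- If the blocks are $H^iR$ and $R'H^j$, in either order, use $H^iR\leftrightarrow R'R\leftrightarrow R'H^j$.
- If the negative block is $H^iR$ with $R=R^j_{k,r}$, and the positive block is $H^iR'$, put $S=S^i_{k,r}$ and use
$$H^iR\to SR\to SH^j\to SR'\to H^iR'.$$
The case with $i$ and $j$ exchanged is symmetric.

For fixed $\{i,j\}$, each port is used by at most one pair of blocks. Every visited block has one of that pair's ports as a factor. Hence all these routes are disjoint, and they meet main blocks only at their ends.

**Claim 5.3.** *Every square occurs in exactly one term, which is positive. Apart from $h_{w-1}h_w$ in each gadget and monomials across bad pairs, every other monomial occurs in no term, or in exactly two terms of opposite signs.*

This follows from the disjointness just established. In particular, the two sides of each biclique are disjoint, since a common vertex would give a negative square term. Also, each edge $u^+u^-$ is covered exactly once.

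For the exceptional monomial write $a=h_{w-1}$ and $b=h_w$. Its four terms come from the tiles
$$(a-b)a,\qquad-(a-b)b,\qquad(b-d_w)a,\qquad(a-d_{w-1})b.$$
They cover $a^-b^-$, $a^+b^+$, $a^-b^+$ and $a^+b^-$, respectively. So these four edges are covered exactly once.

**Completing the partition.** For each gadget variable $u$, add a biclique with $A=\{u^+,u^-\}$. Consider the four edges belonging to a monomial $uv$ with $u\ne v$.

- If $uv$ has no terms and $u$ precedes $v$, put $v^+$ and $v^-$ in the $B$-side of $u$.
- If $uv$ has two terms of opposite signs, they cover two adjacent edges. The other two edges also share a vertex, say $v^\varepsilon$. Put $v^\varepsilon$ in the $B$-side of $u$.

Every edge outside the bad pairs of gadgets is now covered exactly once. Let the pointer of an edge name a biclique covering it, if there is one. The number of bicliques is
$$n+m(w^2-1)+mw^2=N-(m-n)\le N-2,$$
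and we pad with empty ones.

Any solution lies across a bad pair $\{i,j\}$ and decodes to $x_ix_j$. Each entry concerns at most two gadgets, or one gadget and one index $k$. It is computed by arithmetic on indices from the occurrence lists of these variables and $O(1)$ coefficients of the $\beta_k$. ∎

## 6 From Reversible Computations to Quadratic Forms

A *walk* consists of finite sets $Z_0,\dots,Z_L$ with $|Z_0|=1$, and injections $\pi_t:Z_{t-1}\to Z_t$. A *table* is any sequence $P_t\in Z_t$. It has an *error* at $t$ if $P_t\ne\pi_t(P_{t-1})$.

**Definition 6.1** (Audit). An *audit* for an instance $I$ is a walk together with a complete binary decision tree of depth $\kappa\ge1$, both depending on $I$. An internal node $a$ asks for one bit of $P_{q(a)}$, where $q(a)\in[L]$.

Let $\chi_a(t,z)=1$ if $z$ agrees with all answers about $P_t$ on the path to $a$, and let $\chi_a(t,z)=0$ otherwise. Each leaf $a$ has one of two labels:

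- a solution of $I$, in which case we set $q(a)=L$;
- an error position $t=q(a)$, such that $\chi_a(t-1,z)\chi_a(t,\pi_t(z))=0$ for all $z\in Z_{t-1}$.

So an audit is an algorithm that reads an untrusted table and finds either a solution or an error. Answers that fit no element of $Z_t$ count as an error at $t$. Short branches are padded with ignored queries.

**Theorem 6.2.** *An audit yields an Inertia instance of size polynomial in $2^\kappa$, $L$ and $\max_t|Z_t|$, each of whose solutions identifies a leaf labelled by a solution of $I$. Each entry is computed, in time polynomial in the length of the indices, from $O(1)$ paths of the tree with their labels and $O(1)$ values of the maps $\pi_t^{\pm1}$.*

*Proof.* We assign to every variable $x$ a linear form $\lambda(x)$ in other variables, and write $e(x)=x-\lambda(x)$. We first express the $m$ forms $e(x)$ through $m-1$ generators. We then combine them into a positive diagonal form.

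For $z\in Z_t$ write $z^-=\pi_t^{-1}(z)$. Any variable or form with an undefined index is zero. At time $0$ we omit $z$.

**Path variables.** For each node $a$, time $0\le t\le L$ and $z\in Z_t$, take a variable $y_{a,t,z}$. Let $u=y_{\varnothing,0}$, where $\varnothing$ is the root. Set
$$\lambda(y_{ab,0})=y_{a,0},\qquad\lambda(y_{a,t,z})=\chi_a(t,z)\,y_{a,t-1,z^-}\quad(t\ge1).$$
Informally, $y_{a,t,z}$ equals $u$ if the true walk is at $z$ at time $t$ and has so far agreed with the answers at $a$. Otherwise it equals $0$.

**Relation variables.** For each node $a$, bit $b$, time $t$ and $z\in Z_t$, take a variable $g=g_{a,b,t,z}$. Associate with it the form
$$\phi(g)=\begin{cases}
y_{a,t,z}-y_{ab,t,z}&a\text{ internal},\ t<q(a),\\
y_{a,t,z}-y_{a0,t,z}-y_{a1,t,z}&a\text{ internal},\ t\ge q(a),\\
0&a\text{ a leaf},\ t<q(a),\\
y_{a,t,z}&a\text{ a leaf},\ t\ge q(a).
\end{cases}$$
For $t=0$ set $\lambda(g)=0$. For $t\ge1$ set
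$$\lambda(g)=\chi_a(t,z)\,g',\qquad g'=g_{a,b',t-1,z^-}.$$
Here $b'$ is the answer that $z$ gives to the query at $a$ if $a$ is internal and $t=q(a)$. Otherwise $b'=b$.

**Sum variables.** Place all variables $g_{a,0,L,z}$ at the leaves of a complete binary tree of least possible depth $J$, padding with zeros. Each internal node $v$ has variables $s_v,s'_v$, and passes $s_v$ to its parent. If its children pass $f_0,f_1$, set
$$\lambda(s_v)=f_0+f_1,\qquad\lambda(s_v')=f_0-f_1.$$
Finally set $\lambda(u)=s_{\mathrm{root}}$.

**Generators.** The forms $\alpha_k$ are the following:

- $e(x)$, for every path or sum variable $x\ne u$;
- $\gamma(g)=g-\phi(g)$, for every relation variable $g$.

There is one for every variable except $u$. Their coefficients are in $\{0,\pm1\}$, and each variable occurs in at most eight of them.

We now express the remaining forms $e(x)$ through the generators. For $g=g_{a,b,0}$, we have $e(g)=\gamma(g)-e(y_{ab,0})$ if $a$ is internal, and $e(g)=\gamma(g)$ if $a$ is a leaf. For $t\ge1$,
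$$e(g)=\gamma(g)-\chi_a(t,z)\gamma(g')+\Delta,\qquad\Delta=\phi(g)-\chi_a(t,z)\phi(g').$$
There are three cases.

1. Suppose $a$ is internal, or $t\ne q(a)$. Then $\Delta$ is obtained from $\phi(g)$ by replacing each variable $y$ with $e(y)$. For internal $a$ this uses $\chi_{ab}(t,z)=\chi_a(t,z)$ when $t\ne q(a)$. When $t=q(a)$, it uses $\chi_{ab'}(t,z)=\chi_a(t,z)$ and the fact that $\chi(t,z)$ vanishes for the other child.

2. Suppose $a$ is an error leaf and $t=q(a)$. The condition on the label gives
$$\Delta=y_{a,t,z}=e(y_{a,t,z})+\chi_a(t,z)\,e(y_{a,t-1,z^-}).$$

3. Suppose $a$ is a solution leaf and $t=L$. Then $\Delta=y_{a,L,z}$, and we omit this term.

For $u$ we add three telescoping identities:
$$\begin{aligned}
\sum_ve(s_v)&=s_{\mathrm{root}}-\sum_{a,z}g_{a,0,L,z},\\
\sum_{a,z}\gamma(g_{a,0,L,z})&=\sum_{a,z}g_{a,0,L,z}-\sum_zy_{\varnothing,L,z},\\
\sum_{t\ge1}\sum_ze(y_{\varnothing,t,z})&=\sum_zy_{\varnothing,L,z}-u.
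\end{aligned}$$
The second telescopes over the audit tree. The third uses injectivity of the $\pi_t$. Their sum is $-e(u)$.

We have obtained explicit combinations $\hat e(x)=\sum_kC_{x,k}\alpha_k$ with bounded integer coefficients. They satisfy $\hat e(x)=e(x)$, except in Case 3, where $\hat e(g)=e(g)-y_{a,L,z}$.

**Weights.** Put $W_0=3^\kappa(L+1)$ and $W_1=2\cdot3^JW_0$. Writing $|\cdot|$ for depth, define
$$\begin{aligned}
W(y_{a,t,z})&=L+1-t\quad(t\ge1),& W(y_{a,0})&=3^{\kappa-|a|}(L+1),\\
W(s_v)=W(s'_v)&=2\cdot3^{|v|}W_0,& W(g_{a,b,t,z})&=(1+[\![t<q(a)]\!])\,W_1(L+1-t).
\end{aligned}$$
Say that $x'$ *uses* $x$ if $x$ occurs in $\lambda(x')$. The possible users are as follows.

- A path variable is used by at most one variable of the next time, and at time $0$ also by its two children.
- A relation variable of time $t<L$ is used by at most one variable of the next time, or by at most two if $t+1=q(a)$.
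- A value passed up the sum tree is used by one pair $s_v,s_v'$, and $s_{\mathrm{root}}$ is used by $u$.

In every case $W(x)$ exceeds the total weight of its users. The cross terms of $\lambda(s_v)^2$ and $\lambda(s'_v)^2$ cancel. Therefore
$$Q_0=\sum_xW(x)\big(x^2-\lambda(x)^2\big)$$
is diagonal with positive coefficients.

Set $\beta_k=\sum_xC_{x,k}W(x)(x+\lambda(x))$. Then
$$Q=\sum_xW(x)\,\hat e(x)\,(x+\lambda(x))=Q_0-\sum_{g\text{ in Case 3}}W(g)\,y_{a,L,z}\,(g+\lambda(g)).$$
So every solution is the product of a relation variable and a variable $y_{a,L,z}$, where $a$ is a solution leaf.

Each variable occurs in at most four forms $x+\lambda(x)$. Hence the coefficients of $\beta_k$ are polynomially bounded and computable as claimed. Unused indices can be filled by new variables $x$ with the product $x\cdot x$. ∎

## 7 Hardness of the Search Problem

We use binary search in its usual form: if a function has different values at the ends of an interval, logarithmically many evaluations find adjacent points with different values.

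**Lemma 7.1.** *$\mathrm{Pigeon}$ reduces efficiently to $\mathrm{GP}$.*

*Proof.* Take $\alpha_k=\beta_k=\sum_{i:h(i)=k}x_i$. The solutions of this Inertia instance are the collisions. Apply Theorem 5.2. ∎

**Lemma 7.2.** *$\mathrm{Iter}$ reduces efficiently to $\mathrm{GP}$.*

*Proof.* Take $Z_t=\{0,\dots,t\}$ and $\pi_t(z)=z+[\![t\text{ is active}]\!]$, for $t\in[n]$. If a table decreases over an interval, binary search finds a decreasing step, which is an error.

If $1$ is inactive, output it. Otherwise, unless we find an error, $P_n\ge P_1=1$. Find $v$ with $P_{v-1}<P_n\le P_v$. Unless there is an error at $v$, it is active.

Let $v'=s(v)$. If $v'$ is inactive, output $v$. Otherwise, unless there is an error at $v'$, we have $P_{v'}=P_{v'-1}+1$. Then $P_{v'-1}<P_v$ or $P_{v'}>P_n$, and either inequality leads to an error.

This audit runs in time polylogarithmic in $n$. Apply Theorems 6.2 and 5.2. ∎

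**Lemma 7.3.** *For fixed $q$, $\mathrm{Count}_q$ has an efficient and shallow reduction to $\mathrm{GP}$.*

*Proof.* The walk starts at $0$ and adds letters modulo $q$. It has segments $v=0,\dots,n$, each of length $n$. Letter $u$ of segment $v$ is $[\![\min E(u)\le v]\!]$. Let $T(v,u)$ be the sum of the first $u$ letters of segment $v$ as claimed by the table. This is a difference of two table entries.

Segment $0$ consists of zeros and segment $n$ of ones. So either binary search finds an error, or $T(0,n)=0\ne n=T(n,n)$ in $\mathbb Z_q$. Find $v$ with $T(v-1,n)\ne T(v,n)$.

Read $E(v)$. Let $C=E(v)$ if $\min E(v)=v$, and let $C=\varnothing$ otherwise. The residue
$$T(v,u)-T(v-1,u)-|C\cap[u]|$$
is zero at $u=0$ and nonzero at $u=n$. Find a step $u$ where it changes.

Unless the table has an error at one of the two corresponding letters, $[\![\min E(u)=v]\!]\ne[\![u\in C]\!]$. Hence $E(u)\ne E(v)$, and either $v\in E(u)$ or $u\in E(v)$. This gives a solution.

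The audit has depth $O(\log n)$, and each path reads $O(1)$ input entries. Apply Theorems 6.2 and 5.2. ∎

Lemmas 7.1–7.3 prove Theorem 2.4.

**Lemma 7.4.** *If a 3-CNF $F$ has a Frege refutation of size $S$, then finding a clause of $F$ falsified by a given assignment has a shallow reduction to $\mathrm{GP}_N$, with $N\le S^{O(1)}$.*

*Proof.* Write $F$ as a balanced formula over $\neg,\wedge$. By Reckhow's balancing theorem [Rec76; Kra95, Section 4.4], $\neg F$ has a polynomial-size Frege proof $A_1,\dots,A_s=\neg F$ whose lines have depth $O(\log S)$. Let $C$ be a balanced conjunction of these lines, in order.

Fix a 5-cycle $\sigma\in S_5$. Barrington's construction [Bar89] gives each subformula $A$ of $C$ a word $w_A$ over $S_5$ of polynomial length. For a variable $x$, the word is the single letter $\sigma^x$. For suitable constant letters $c_i,c'_i$,
$$w_{\neg A}=c'_0\,w_A\,c'_1,\qquad w_{A\wedge B}=c_0\,w_A\,c_1\,w_B\,c_2\,w_A\,c_3\,w_B\,c_4.$$
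These expressions evaluate to $\sigma^{1-a}$ and $\sigma^{ab}$ whenever $w_A,w_B$ evaluate to $\sigma^a,\sigma^b$ with $a,b\in\{0,1\}$.

Concatenate one word for each distinct subformula. The walk starts at the identity and multiplies on the right by successive letters. A table claims the product $P_t^{-1}P_{t'}$ for the segment $(t,t']$, and hence a product for each $w_A$.

A *conflict* is a formula whose claimed product differs from the one prescribed by the claims for its immediate subformulas. For a variable, it is a claim different from its letter.

A conflict yields an error in $O(\log S)$ queries. Indeed, the claimed products of the pieces of a word multiply to the claim for the whole word. So either one letter is wrong, or two copies of the same word have different claimed products. In the second case, binary search on their prefixes finds two copies of one letter with different claims. One of these is an error.

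If a claimed product lies outside $\{1,\sigma\}$, descending through subformulas finds a conflict. We may therefore read claims as truth values, and stop at the first conflict. We proceed as in [PB95].

*Case 1: $\neg F$ is claimed true.* Descend through $F$ to a clause claimed false, and query its subformulas and input variables. Either there is a conflict, or the clause is false and we output it.

*Case 2: $\neg F$ is claimed false.* Following the path from $C$ to $A_s$ shows that $C$ is claimed false, or gives a conflict. Descend from $C$, always choosing the leftmost child claimed false, to a line $A_i$.

Every premise of $A_i$ lies under a conjunction that was claimed true during this descent. Descending to the premise shows that it is claimed true, or gives a conflict. Now query the $O(1)$ subformulas in the schema of the rule deriving $A_i$. The rule is sound, so there is a conflict among them.

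The audit has depth $O(\log S)$, and each path reads $O(1)$ input variables. Apply Theorems 6.2 and 5.2. ∎

## 8 Proof Complexity Lower Bounds

Let $\Psi$ be $\mathrm{Count}_q(n)$ or the 3-CNF of Lemma 7.4, and fix its shallow reduction to $\mathrm{GP}_N$. We may increase $N$ freely, adding each new vertex with the star that joins it to all earlier vertices. For $\mathrm{Count}_q$ we may thus take any large $N$, with $n=N^{\Omega(1)}$.

Each variable of $\mathrm{GP}_N$ is computed by a decision tree of constant depth. The answer $E(v)=e$ corresponds to the variable $x_e$. Substitute for each variable the disjunction of its accepting branches.

For fixed $u,v,k$, consider the following tree. It computes $p(u,v)$ and the entries of $u,v$ at $k$ and at $p(u,v)$. If these exhibit a solution of $\mathrm{GP}$, it decodes this solution and reads the entries of the result. This tree has constant depth, and correctness of the reduction gives:

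$(\ast)$ *Every branch either falsifies a clause of $\Psi$, or has $c_{p(u,v)}(u,v)=1$ and $c_k(u,v)=[\![k=p(u,v)]\!]$.*

### 8.1 Frege Systems

*Proof of Theorems 2.1 and 2.3.* For a constant-depth decision tree, $\Psi$ has polynomial-size, constant-depth derivations of two facts: some branch holds, and branches that answer a common query differently do not both hold.

Case analysis over the branches in $(\ast)$ therefore derives that each edge is covered, and that it is not covered by two different bicliques. The constraint $a_{v,k}b_{v,k}=0$ follows because both variables come from the same entry. So the substituted $\mathrm{GP}_N$ has a polynomial-size, constant-depth derivation from $\Psi$. With Lemma 7.4, this proves Theorem 2.3.

Now substitute into a depth-$d$ refutation of $\mathrm{GP}_N$. Pigeonhole and counting axioms remain axioms. We obtain a refutation of $\mathrm{Count}_q(n)$ of depth $d+O(1)$, larger by a factor polynomial in $N$. Take $q=2$ for pigeonhole axioms, and a prime $q\nmid p$ for counting axioms. Fact 4.3 gives Theorem 2.1. ∎

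### 8.2 Sum-of-Squares

*Proof of Theorem 2.2.* Take $\Psi=\mathrm{Count}_2(n)$ and a refutation $-1=\sum_ip_i^2+\sum_jq_jf_j$ of size $s$. Let $\mathcal M$ consist of $1$, the variables, the monomials of all $p_i,q_j,f_j$, and all products of two of these. Then $|\mathcal M|\le(sN)^{O(1)}$.

For a monomial $\mu$, the rejecting branches of its variables form an $O(1)$-disjunction expressing $\mu=0$. Fix a small $\delta>0$, and suppose that $|\mathcal M|\le2^{n^\epsilon}$, with $\epsilon$ from Fact 4.5. Restrict by the partial matching given there. Every $\mu\in\mathcal M$ now has a representing tree $T_\mu$ of depth at most $\delta n'$. For a single variable we use its own restricted tree, and for $1$ the trivial tree.

Label a branch $0$ if it contains a term of the disjunction, and $1$ otherwise. For a branch $\tau$ put $x_\tau=\prod_{e\in\tau}x_e$, and define
$$\Phi(\mu)=\sum_{\tau\text{ a branch of }T_\mu\text{ labelled }1}x_\tau.$$
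Extend $\Phi$ linearly.

Write $\equiv$ for equality modulo the equations of Fact 4.4 on the $n'$ remaining points, in degree $O(\delta n')$. The sum of $x_\tau$ over all branches of a tree is $\equiv1$, by induction on the tree. A product of incompatible branches is $\equiv0$.

The terms for $\mu\mu'$ are those for $\mu$ together with those for $\mu'$. So on any three compatible branches of $T_\mu,T_{\mu'},T_{\mu\mu'}$, the third label is the product of the first two. Summing over triples gives
$$\Phi(\mu\mu')\equiv\Phi(\mu)\Phi(\mu').$$

Next, $\Phi(f_j)\equiv0$ for every axiom. The Boolean, twin and disjointness axioms each concern a single entry, so they hold on every branch of its tree. For a covering axiom, let $\tau$ be a branch of the pointer tree with output $k^*$. A partial matching falsifies no clause of $\Psi$, so $(\ast)$ gives
$$x_\tau\,\Phi(c_k(u,v))\equiv x_\tau\,[\![k=k^*]\!].$$
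Summing over $k$ and $\tau$ gives $\Phi\big(\sum_kc_k(u,v)\big)\equiv1$.

Applying $\Phi$ to the refutation now yields $-1\equiv\sum_i\Phi(p_i)^2$. This is an SoS refutation of degree $O(\delta n')$ on $n'$ points, where $n'$ is odd. For small $\delta$ it contradicts Fact 4.4. Hence $s\ge2^{N^{\Omega(1)}}$.

A refutation of degree $d$ has size at most $N^{O(d)}$, which gives the degree bound. ∎
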